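\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Cb}{\mathbb C}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Fa}{\mathfrak a}
\newcommand{\Fb}{\mathfrak b}
\newcommand{\Fg}{\mathfrak g}
\newcommand{\Fh}{\mathfrak h}
\newcommand{\Fk}{\mathfrak k}
\newcommand{\Fl}{\mathfrak l}
\newcommand{\ot}{\otimes}
\newcommand{\rt}{\triangleright}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\wg}{\wedge}
\newcommand{\acl}{\mathbin{\blacktriangleright\hspace{-4pt}\vartriangleleft}}
\newcommand{\ps}[1]{{}_{(#1)}}
\newcommand{\ns}[1]{{}_{\langle #1\rangle}}
\DeclareMathOperator{\Cotor}{Cotor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
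\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{\bf A van Est isomorphism for Lie-Hopf algebras\\ with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rangipour and S\"utl\"u expressed the periodic Hopf cyclic cohomology of a
bicrossed product $\Fc\acl U(\Fg)$ as a relative Lie algebra cohomology, for
induced coefficients and under two conditions on a Levi subalgebra. We remove
all three restrictions. For every commutative $\Fg$-Hopf algebra $\Fc$ and every
stable anti-Yetter-Drinfeld module, the periodic Hopf cyclic cohomology is
computed by a relative Chevalley-Eilenberg complex whose differential is
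corrected by universal operators. When the characters of $\Spec\Fc$ act locally
finitely, the correction is a single contraction by a canonical logarithm. This
covers all finite dimensional coefficients, and all coefficients over the
Connes-Moscovici Hopf algebras. For induced coefficients the correction vanishes.
\end{abstract}

\section{Introduction}

Hochschild and Mostow \cite{HM62} identified the cohomology of the coalgebra of
representative functions on a group with a relative Lie algebra cohomology. A
noncommutative theorem of the same kind is due to Connes and Moscovici
\cite{CM}, who showed that the periodic cyclic cohomology of their Hopf algebra
$\Hc_n$ is the Gelfand-Fuks cohomology of formal vector fields. Moscovici and
Rangipour \cite{MR09,MR11} studied this isomorphism through the bicrossed
product structure of $\Hc_n$. The coefficients of the theory are the stable
anti-Yetter-Drinfeld (SAYD) modules of \cite{HKRS1,HKRS2}.

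\medskip

Rangipour and S\"utl\"u \cite{RS1,RS2} brought these results together by means of
Lie-Hopf algebras. Their main theorem concerns a matched pair of Lie algebras
$(\Fg_1,\Fg_2)$, a Hopf algebra $\Fc$ related to it, and an $\Fc$-Levi
decomposition $\Fg_2=\Fh\ltimes\Fl$. It computes
$HP(\Fc\acl U(\Fg_1),V)$ as $H(\Fg_1\bowtie\Fg_2,\Fh;M)$, provided that
\begin{enumerate}
\item[(a)] $\Fh$ is invariant under $\Fg_1$;
\item[(b)] $\Fh$ acts on $\Fg_1$ by derivations;
\item[(c)] $V={}^\sigma M_\delta$ is induced from a representation $M$.
\end{enumerate}
Condition (b) already fails for the Iwasawa decomposition of
$\mathfrak{sl}_n$; see Example \ref{ex-iwasawa}.

The closest later work is \cite{RS3}, with a full account in \cite{Sut}. For
$\Fc=R(\Fg_2)$ it relaxes (c) to the SAYD modules obtained by exponentiating a
conilpotent Lie algebra coaction, and a Koszul differential from \cite{RS4} then
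joins the Chevalley-Eilenberg differential. On such modules the augmentation
ideal of $\Fc$ acts locally nilpotently, so they are supported at the identity of
$\Spec\Fc$. Explicit cocycles for the isomorphism of \cite{RS2} were found by
Yang \cite{Yang}. Topological and quantum versions are in \cite{RS5,KS}.

\medskip

We prove a van Est theorem with no condition on $\Fc$ or on the coefficients.
Let $\Fc$ be a commutative $\Fg$-Hopf algebra and $K=\Spec\Fc$. The space
$\Fa=\Fg\oplus\operatorname{Lie}K$ is a Lie algebra, and each
anti-Yetter-Drinfeld (AYD) module $N$ has an underlying $(\Fa,K)$-module $M(N)$.
It also has an automorphism $T(v)=v\ns{0}v\ns{-1}$, which is the identity exactly
when $N$ is stable. By a \emph{Levi pair} $(\Fb,L)$ we mean either $\Fa$ with a
Levi subgroup $L$ of $K$, which always exists, or a pair
$(\Fg_1\bowtie\Fg_2,\Fh)$ as above, without (a) and (b); see
Definition \ref{def-levi}.

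\begin{theorem}\label{main}
Let $\Fg$ be a Lie algebra of finite dimension $m$, let $\Fc$ be a commutative
$\Fg$-Hopf algebra, $\Hc=\Fc\acl U(\Fg)$, and let $(\Fb,L)$ be a Levi pair.
Write $d$ for the Chevalley-Eilenberg differential.
\begin{enumerate}
\item There are operators $D_k$, $k\ge1$, of degree $1-2k$ on
$C^\bullet(\Fb,L;M(N))$, natural in the AYD module $N$, such that
$(d+D_1+D_2+\cdots)^2=1-T$. For any such operators and every SAYD module $V$,
there is a natural isomorphism of $\mathbb Z/2$-graded spaces
\[
HP^\bullet(\Hc,V)\cong
H^{\bullet+m}\big(C(\Fb,L;M(V)),\,d+D_1+D_2+\cdots\big).
\]
\item Suppose that the characters of the finite dimensional $K$-modules act
locally finitely on $V$. Then $V$ has a canonical logarithm $\lambda$, and for
every Levi subgroup $L$ of $K$,
\[
HP^\bullet(\Hc,V)\cong H^{\bullet+m}\big(C(\Fa,L;M(V)),\,d+\iota_\lambda\big).
\]
\item For every induced module $M$,
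\[
HP^\bullet(\Hc,{}^\sigma M_\delta)\cong
\bigoplus_{i\equiv\bullet+m\ \mathrm{mod}\ 2}H^i(\Fb,L;M).
\]
\end{enumerate}
\end{theorem}

Part 3 is the theorem of \cite{RS1} without (a) and (b). The shift by $m$ comes
from Poincar\'e duality for $\Fg$. It is not displayed in \cite{RS1}, but it
cannot be omitted (Example \ref{ex-parity}). The hypothesis of part 2 holds if $V$
is finite dimensional, if $V$ is supported at the identity, and for all $V$ if $K$
is pro-unipotent. Outside that hypothesis the $D_k$ are given by the perturbation
formula \eqref{Dk}, and we do not claim a shorter expression.

\medskip

Several ideas in the proof come from elsewhere. The vanishing of periodic
cohomology in positive weight is Goodwillie's \cite{Goo}. The $D_k$ are higher
homotopies in the sense of Shamash and Eisenbud \cite{Sham,Eis}. The curved
complexes of Section \ref{S5} are the module analogue of Shapiro's mixed AYD
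contramodules \cite{Shap}, and perturbation with curvature appears in
\cite{Tu,Pon,Hog}. The passage from modules over a bicrossed product to
representations of the ambient group goes back to \cite{BGM} for finite groups.
Keeping only the unipotent part in the logarithm parallels localization in
equivariant cyclic homology \cite{BG,Nis,Chen}. For smooth crossed products, a
global form of Nistor's local theorem was recently obtained in \cite{Gas} by
different methods.

\medskip

Section \ref{S2} introduces the pair $(\Fa,K)$ and its relative cochains, and
Section \ref{S3} treats coefficients. In Section \ref{S4} we enlarge $\Hc$ to a
differential graded coalgebra. This leaves the periodic cohomology unchanged, and
turns the Hochschild complex into the relative Chevalley-Eilenberg complex.
Section \ref{S5} proves Theorem \ref{main} and specializes it to the geometric
cases.

\tableofcontents

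\section{Lie-Hopf algebras and relative Lie algebra cohomology}\label{S2}

We work over $\Cb$. Throughout, $\Fg$ has finite dimension $m$ and $U=U(\Fg)$. In
Subsection \ref{SS-LH} we recall what is needed from \cite{RS1} and equip the
Koszul resolution of $\Fg$ with a coaction. Subsection \ref{SS-rel} sets up the
relative cochain complex.

\subsection{Lie-Hopf algebras and induced modules}\label{SS-LH}

A \emph{$\Fg$-Hopf algebra} is a commutative Hopf algebra $\Fc$ with an action
$\rt$ of $\Fg$ by derivations and a right coaction $\nabla X=X\ns{0}\ot X\ns{1}$
on $\Fg$, such that $\ve(X\rt f)=0$ and
\begin{align}
\Delta(X\rt f)&=X\ns{0}\rt f\ps{1}\ot X\ns{1}f\ps{2}+f\ps{1}\ot X\rt f\ps{2},
\label{LH1}\\
\nabla[X,Y]&=[X\ns{0},Y\ns{0}]\ot X\ns{1}Y\ns{1}+Y\ns{0}\ot X\rt Y\ns{1}
-X\ns{0}\ot Y\rt X\ns{1}.\label{LH2}
\end{align}
By \cite{RS1}, $\Hc=\Fc\acl U=\Fc\ot U$ is then a Hopf algebra. It contains $\Fc$
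as a Hopf subalgebra and $U$ as a subalgebra, and
\[
[X,f]=X\rt f,\qquad \Delta X=X\ns{0}\ot X\ns{1}+1\ot X.
\]
Thus $S(X)=-X\ns{0}S(X\ns{1})$ and $S^{-1}(X)=-S(X\ns{1})X\ns{0}$. Applying $S$
to $[X,f]$ gives
\begin{equation}\label{SX}
S(X\rt f)=S(X\ns{1})\,(X\ns{0}\rt Sf).
\end{equation}
Let $\delta$ be the character of $\Hc$ equal to $\ve$ on $\Fc$ and to
$\operatorname{Tr}\operatorname{ad}$ on $\Fg$. Let $\sigma\in\Fc$ be the
determinant of the coaction on $\Fg$. It is proved in \cite{RS1} that
$(\delta,\sigma)$ is a modular pair in involution, that is, the line
${}^\sigma\Cb_\delta$ is a SAYD module.

The map $\ve\ot1:\Hc\to U$ is a map of Hopf algebras, and through it we regard
$U$-modules as $\Hc$-modules. The map
$\pi=1\ot\ve:\Hc\to\Hc/\Hc\Fg=\Fc$ is a map of left $\Hc$-module coalgebras.

Put $K=\Spec\Fc$. A \emph{$K$-module} is a right $\Fc$-comodule. An
\emph{induced module} is a left $\Fg$-module and $K$-module $W$ such that
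\begin{equation}\label{ind}
\nabla(Xw)=X\ns{0}w\ns{0}\ot X\ns{1}w\ns{1}+w\ns{0}\ot X\rt w\ns{1}.
\end{equation}
Equivalently, $\nabla$ is $U$-linear into the tensor product of $\Hc$-modules
$W\ot\Fc$. Induced modules form an abelian category closed under tensor products.
By \eqref{LH1}, $\Fc$ is an algebra in this category.

A $\Fg$-linear map of induced modules is colinear as soon as it is colinear on
generators. Moreover, if $Z$ is a $K$-module, its coaction has a unique $U$-linear
extension to the free module $U\ot Z$. The extension is coassociative and counital,
since these are identities between $U$-linear maps that hold on $Z$. So $U\ot Z$ is
an induced module. For $Z=\Cb$ we recover the coaction on $U$ that defines $\Hc$.

Let $E=U\ot\wg\Fg$ be the Koszul resolution of $\Cb$, with the tensor product
coalgebra structure and the $U$-linear differential
\[
\p(X_1\wg\dots\wg X_p)=\sum_i(-1)^{i+1}X_i\ot\omega_i
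+\sum_{i<j}(-1)^{i+j}\,1\ot[X_i,X_j]\wg\omega_{ij}.
\]
Here $\omega_i$ and $\omega_{ij}$ are obtained by omitting the indicated factors.
Elements of $U_{\le i}\ot\wg^j\Fg$ are said to have \emph{weight} $j$ and
\emph{order} at most $i+j$.

\begin{lemma}\label{lem-E}
$E$ is a differential graded coalgebra in the category of induced modules. The maps
$\p,\Delta,\nabla$ respect the order filtration, and the complex $\ker\ve$ has a
contraction that respects it.
\end{lemma}

\begin{proof}
Colinearity need only be checked on $1\ot\wg\Fg$, where it is clear for $\Delta$ and
$\ve$. Expand $\nabla\p(X_1\wg\dots\wg X_p)$ by \eqref{ind} and \eqref{LH2}. For
$i<j$, the term containing $X_i\rt X_j\ns{1}$ occurs with sign $(-1)^{i+j+1}$ in the
first sum and $(-1)^{i+j}$ in the second. The terms containing $X_j\rt X_i\ns{1}$
cancel in the same way. What remains is $(\p\ot1)\nabla(X_1\wg\dots\wg X_p)$.

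The formulas show that the order is respected. The associated graded complex of
$\ker\ve$ is the positive part of the Koszul complex $S\Fg\ot\wg\Fg$. It is acyclic,
which gives a filtered contraction.
\end{proof}

\subsection{Levi pairs and relative cochains}\label{SS-rel}

Let $\Fc^+=\ker\ve$, let $\Fk^\vee=\Fc^+/(\Fc^+)^2$, and let $\Fk$ be its dual, the
Lie algebra of $\ve$-derivations $\Fc\to\Cb$. An element $\xi\in\Fk$ acts on
$K$-modules by $\xi w=\xi(w\ns{1})w\ns{0}$. On induced modules \eqref{ind} gives
\begin{equation}\label{bracket}
[\xi,X]=\xi(X\ns{1})X\ns{0}+\xi(X\rt\,\cdot\,)\ \in\ \Fg\oplus\Fk .
\end{equation}
The space $\Fa=\Fg\oplus\Fk$ acts faithfully on $U\oplus\Fc$, because
\begin{equation}\label{faithful}
(X+\xi)\cdot1=X\ \text{ in }U,\qquad \ve\big((X+\xi)\cdot f\big)=\xi(f)\ \text{ for }
f\in\Fc .
\end{equation}
Hence $\Fa$ is a Lie algebra. Again by \eqref{ind}, conjugation by $\psi\in K$ sends
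$X$ to the sum of $X\ns{1}(\psi)X\ns{0}$ and the element
$f\mapsto\big((X\rt f\ps{1})Sf\ps{2}\big)(\psi)$ of $\Fk$. These formulas show that
$\Fa^\vee=\Fg^*\oplus\Fk^\vee$ is a Lie coalgebra and a $K$-module, and that
$\Fa/\Fk=\Fg$ as a $K$-module. So $(\Fa,K)$ is a Harish-Chandra pair, and induced
modules are $(\Fa,K)$-modules.

Cochains of $\Fa$ with values in $M$ are always taken in $M\ot\wg\Fa^\vee$. Relative
cochains are those that are invariant under the given subgroup (or subalgebra) and
are killed by contraction with its Lie algebra.

\begin{definition}\label{def-levi}
A \emph{Levi pair} $(\Fb,L)$, with its subalgebra $\Fk'\subset\Fb$, is one of the
following.
\begin{enumerate}
\item[(I)] $\Fb=\Fa$, $\Fk'=\Fk$, and $L$ is a pro-reductive subgroup with
$K=K_u\rtimes L$, where $K_u$ is the pro-unipotent radical.
\item[(II)] $\Fb=\Fg\bowtie\Fg_2$ is a finite dimensional double crossed sum and
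$\Fk'=\Fg_2$. A Lie algebra map $\Fb\to\Fa$ is given, which is the identity on $\Fg$
and sends $\Fg_2$ to $\Fk$. Finally $L=\Fh$ is a subalgebra of $\Fg_2$ that acts
semisimply on $\Fb$ and on all $K$-modules, and
$H^\bullet(\Fg_2,\Fh;\Fc)=\Cb$, in degree zero.
\end{enumerate}
\end{definition}

Pairs of type (I) exist for every $\Fc$, by the Levi decomposition of pro-affine
algebraic groups in characteristic zero \cite{HM69}. Type (II) contains the setting
of \cite{RS1}. Indeed, by \eqref{bracket} a $(\Fg,\Fg_2)$-related Hopf algebra gives a
map $\Fb\to\Fa$. Semisimplicity is a standing assumption there, and the last
condition is the $\Fc$-Levi property applied to the comodule $\Fc$.

In both cases
\begin{equation}\label{poincare}
\text{the augmented complex }\ \Cb\to C^\bullet(\Fk',L;\Fc)\ \text{ is acyclic}.
\end{equation}
In case (I) this is the algebraic de Rham complex of $K/L\cong K_u$, a direct limit
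of de Rham complexes of affine spaces.

Fix a Levi pair and put
\[
C(M)=C^\bullet(\Fb,L;M),\qquad
C_K(M)=C^\bullet(\Fa,K;M)=(M\ot\wg\Fg^*)^K .
\]
The functors $C^p$ are exact, by semisimplicity. There is a natural chain map
$C_K(M)\to C(M)$, and restriction to $\Fg$ makes $C_K(M)$ a subcomplex of
$C^\bullet(\Fg,M)$.

We need homotopy equivalences that are natural in the coefficients. All of them come
from the following observation, applied to a cone or to the kernel of a degreewise
split surjection.

\begin{lemma}\label{lem-contr}
Suppose that a complex of functors has a natural operator $\eta$ of degree $-1$ with
$d\eta+\eta d=1+\nu$, where $\nu$ is locally nilpotent. Then it is naturally
contractible.
\end{lemma}

\begin{proof}
Since $\nu$ commutes with $d$, the operator $\eta(1+\nu)^{-1}$ is a contraction.
\end{proof}

Let $J^j=\Fc^{\ot(j+1)}$, $j\ge0$, with the alternating sum of the insertions of $1$
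as differential. This is a resolution $\Cb\to J$ by induced modules. We put
$J^{-1}=\Cb$ when we consider the augmented complex.

\begin{lemma}\label{lem-HS}
Let $M$ be an induced module.
\begin{enumerate}
\item The maps $C_K(M\ot J)\to C(M\ot J)\leftarrow C(M)$ are natural homotopy
equivalences.
\item If $M$ is injective as a $K$-module, then $C_K(M)\to C(M)$ is a
quasi-isomorphism. In particular $H^iC(M)=0$ for $i>m$.
\item $H^iC(M\ot U)=0$ for $i<m$, and $H^mC(M\ot U\ot\Fc)\cong M$ naturally in $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an $L$-stable complement to $\Fg^*$ in the annihilator of
$\operatorname{Lie}L$ (of $\Fh$, in case (II)). For every induced module $Y$ this
splits the Hochschild-Serre filtration \cite{HS}:
\[
C(Y)=\bigoplus_{p=0}^mC^\bullet(\Fk',L;Y\ot\wg^p\Fg^*).
\]
The differential is that of the summands plus terms that raise $p$, and $C_K^p(Y)$
maps to the $K$-invariant $0$-cochains of the $p$th summand.

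For a $K$-module $Z$, the map $z\ot f\mapsto z\ns{0}\ot z\ns{1}f$ identifies
$Z\ot\Fc$ with the cofree comodule on the vector space $Z$. By \eqref{poincare}, the
augmented complex $(Z\ot\Fc)^K\to C^\bullet(\Fk',L;Z\ot\Fc)$ therefore has a
contraction natural in $Z$. Injective comodules are summands of cofree ones, so
part 2 follows.

Use the same contraction as $\eta$ on the cone of the first map in part 1. The other
terms of the differential do not raise the $\Fk'$-degree, so $\nu$ lowers it and is
locally nilpotent. For the second map, take for $\eta$ an $L$-equivariant
contraction of the augmented complex $J$. Then $\nu$ lowers $j$. This proves part 1.

The $\Fg$-linear map $\ve:\Fc\to\Cb$ gives an isomorphism
$C_K(Y\ot\Fc)\cong C^\bullet(\Fg,Y)$. For $Y=M\ot U\ot\Fc^{\ot j}$, which is
$U$-free, the cohomology is concentrated in degree $m$. For $j=0$ it is naturally $M$.
Part 3 now follows from parts 1 and 2.
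\end{proof}

\section{Hopf cyclic coefficients}\label{S3}

We show that every AYD module has an underlying induced module, and we describe the
tensor product of an AYD module with an induced one.

\subsection{The induced module underlying an AYD module}

An \emph{AYD module} is a right $\Hc$-module $N$ with a left coaction
$\rho(v)=v\ns{-1}\ot v\ns{0}$ such that
\begin{equation}\label{ayd}
\rho(vh)=S(h\ps{3})v\ns{-1}h\ps{1}\ot v\ns{0}h\ps{2}.
\end{equation}
It follows from \eqref{ayd} that $T(v)=v\ns{0}v\ns{-1}$ is a natural automorphism of
AYD modules, with inverse $v\mapsto v\ns{0}S^{-1}(v\ns{-1})$. The module is
\emph{stable} if $T=1$. An induced module $M$ gives the SAYD module
${}^\sigma M_\delta$ of \cite{RS1}, with
\[
vf=\ve(f)v,\qquad vX=\delta(X)v-Xv,\qquad \rho(v)=\sigma S(v\ns{1})\ot v\ns{0}.
\]

\begin{proposition}\label{prop-M}
For an AYD module $N$, the formulas
\[
Xv=\delta(X)v-vX,\qquad \nabla v=v\ns{0}\ot\sigma\,S\pi(v\ns{-1})
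\]
make the vector space $N$ an induced module $M(N)$. One has
$M({}^\sigma M_\delta)=M$.
\end{proposition}

\begin{proof}
Put $\nabla_0v=v_{[0]}\ot v_{[1]}=v\ns{0}\ot S\pi(v\ns{-1})$, which is a right
coaction, and $X*v=-vX$. We have
\[
\Delta^{(2)}X=X\ns{0}\ot X\ns{1}\ot X\ns{2}+1\ot X\ns{0}\ot X\ns{1}+1\ot1\ot X .
\]
Insert this in \eqref{ayd} and apply $\pi$, which kills the first term. Then
\[
(\pi\ot1)\rho(vX)=S(X\ns{1}v_{[1]})\ot v_{[0]}X\ns{0}
-X\ns{0}\rt\big(S(X\ns{1})S(v_{[1]})\big)\ot v_{[0]} .
\]
With $c(X)=S(X\ns{0}\rt SX\ns{1})$, equation \eqref{SX} turns this into
\begin{equation}\label{defect}
\nabla_0(X*v)=X\ns{0}*v_{[0]}\ot X\ns{1}v_{[1]}
+v_{[0]}\ot\big(X\rt v_{[1]}+c(X)v_{[1]}\big).
\end{equation}
The element $c(X)$ does not depend on $N$. Taking $N={}^\sigma\Cb_\delta$ shows that
\[
c(X)=\delta(X\ns{0})X\ns{1}-\delta(X)+\sigma^{-1}(X\rt\sigma).
\]
Substitute this in \eqref{defect} and multiply the second leg by $\sigma$. The result
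is \eqref{ind} for $M(N)$. The last assertion is immediate.
\end{proof}

Note that $N$, with $*$ and $\nabla_0$, equals $M(N)\ot\wg^m\Fg^*$ both as a
$\Fg$-module and as a $K$-module. We abbreviate $C(M(N))$ to $C(N)$, and similarly
for $C_K$.

\subsection{Tensor products with induced modules}

Regard an induced module $W$ as a right $\Hc$-module by $wf=\ve(f)w$ and $wX=-Xw$, and
as a left comodule by $w\ns{-1}\ot w\ns{0}=S(w\ns{1})\ot w\ns{0}$. As shown in
\cite{RS1}, it is a Yetter-Drinfeld module:
\begin{equation}\label{yd}
\rho(wh)=S^{-1}(h\ps{3})w\ns{-1}h\ps{1}\ot w\ns{0}h\ps{2}.
\end{equation}
(For $h=X$ this is \eqref{ind} combined with \eqref{SX}.) For an AYD module $N$ put
\[
(v\ot w)h=vh\ps{1}\ot wh\ps{2},\qquad
\rho(v\ot w)=w\ns{-1}v\ns{-1}\ot v\ns{0}\ot w\ns{0}.
\]
We also define operators on $N\ot W$ by
\[
\mu_W(v\ot w)=v\ns{0}\ot wv\ns{-1},\qquad
\kappa_W(v\ot w)=vw\ns{-1}\ot w\ns{0},\qquad \gamma_W=\kappa_W\mu_W .
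\]

\begin{proposition}\label{prop-tensor}
$N\ot W$ is an AYD module, $M(N\ot W)=M(N)\ot W$, and
\begin{equation}\label{Tgamma}
T_{N\ot W}=(T_N\ot1)\gamma_W .
\end{equation}
On $N\ot W\ot W'$ the operators $\gamma_W$ and $\gamma_{W'}$, each acting on $N$ and on
its own factor, commute, and $\gamma_{W\ot W'}=\gamma_W\gamma_{W'}$.
\end{proposition}

\begin{proof}
The coaction of $W$ takes values in $\Fc$, where $S^2=1$. Applying $S^2$ to the first
leg of \eqref{yd} therefore gives
$\rho(wh)=S(h\ps{3})w\ns{-1}S^2(h\ps{1})\ot w\ns{0}h\ps{2}$. Hence
\[
\rho((v\ot w)h)=S(h\ps{6})w\ns{-1}S^2(h\ps{4})S(h\ps{3})v\ns{-1}h\ps{1}
\ot v\ns{0}h\ps{2}\ot w\ns{0}h\ps{5}.
\]
The factor $S^2(h\ps{4})S(h\ps{3})=S(h\ps{3}S(h\ps{4}))$ cancels, which proves
\eqref{ayd}. The formula for $M$ follows from $(v\ot w)X=vX\ot w+v\ot wX$ and
$\pi(w\ns{-1}v\ns{-1})=w\ns{-1}\pi(v\ns{-1})$.

By definition $T(v\ot w)=v\ns{0}w\ns{-1}v\ns{-2}\ot w\ns{0}v\ns{-1}$. By \eqref{yd},
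\[
\gamma_W(v\ot w)=v\ns{0}S^{-1}(v\ns{-1})w\ns{-1}v\ns{-3}\ot w\ns{0}v\ns{-2}.
\]
Applying the $\Hc$-linear map $T_N$ to the first leg gives \eqref{Tgamma}.

Finally, $\kappa_W$ involves $N$ only through the action of $\Fc$. The operator $\mu_W$
involves $N$ only through the coaction of the quotient $U$ of $\Hc$, that is, through
the action of the commutative algebra $U^*$. These two actions commute, by \eqref{ayd}
with $h\in\Fc$. Both $\kappa$ and $\mu$ are multiplicative in $W$, and the last
assertion follows.
\end{proof}

\section{Hopf cyclic cohomology of the Koszul coalgebra}\label{S4}

After some preliminaries we introduce a differential graded $\Hc$-module coalgebra
$\Pc$ containing $\Hc$. Its periodic cohomology is computed in
Subsection \ref{SS-per} and its Hochschild complex in Subsection \ref{SS-hoch}.

\subsection{Preliminaries about Hopf cyclic cohomology}

Let $u$ be a variable of degree $2$. A \emph{$u$-complex} is a graded space $C$ with a
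differential $\sum_{k\ge0}u^kD_k$ on $C[[u]]$, where $\deg D_k=1-2k$. Its periodic
cohomology is $HP(C)=H(C((u)))$. A mixed complex $(C,b,B)$ is a $u$-complex with
differential $b+uB$.

A morphism of $u$-complexes that is a quasi-isomorphism modulo $u$ is a
quasi-isomorphism on $C[[u]]$, by completeness. It therefore induces an isomorphism on
$HP$. If $C$ is bounded below, $HP(C)$ is the $\mathbb Z/2$-graded cohomology of the
direct sum $\bigoplus_jC^j$ under $\sum_k D_k$. This is the convention of \cite{RS1}.

For an $\Hc$-module coalgebra $P$ and an AYD module $N$, the spaces
$N\ot_\Hc P^{\ot(q+1)}$ form a paracocyclic module \cite{HKRS2}. The coface $\p_i$,
$0\le i\le q$, applies $\Delta$ to the $i$th factor, $\p_{q+1}=\tau\p_0$, and
\[
\tau(v\ot c^0\ot\dots\ot c^q)=v\ns{0}\ot c^1\ot\dots\ot c^q\ot v\ns{-1}c^0 .
\]
If $P$ is graded, $\tau$ carries the Koszul sign. One has $\tau^{q+1}=T$. On
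normalized cochains the Hochschild and Connes operators satisfy \cite{GJ}
\begin{equation}\label{para}
b^2=B^2=0,\qquad bB+Bb=1-T .
\end{equation}
The normalized and unnormalized $b$-complexes are naturally homotopy equivalent, so
we use the latter when only $b$ is involved. For $P=\Hc$ and a stable module $V$ the
resulting mixed complex defines $HP(\Hc,V)$.

\subsection{The Koszul coalgebra and its periodic cohomology}\label{SS-per}

Put $\Pc=\Hc\ot_UE=\Fc\ot E$, with the differential $1\ot\p$ and the cocrossed
coproduct
\[
\Delta(f\ot e)=(f\ps{1}\ot e\ps{1}\ns{0})\ot(f\ps{2}e\ps{1}\ns{1}\ot e\ps{2}).
\]
By Lemma \ref{lem-E} this is a differential graded coalgebra. The coproduct is
$\Fc$-linear. By \eqref{ind}, $\Delta(1\ot Xe)=\Delta(X)\Delta(1\ot e)$, so it is
$\Hc$-linear.

The $\Hc$-module $\Pc$ is free on $\wg\Fg$, and its part of weight zero is $\Hc$. The
map $\pi=1\ot\ve:\Pc\to\Fc$ is a map of differential graded $\Hc$-module coalgebras.
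By freeness,
\begin{equation}\label{coords}
N\ot_\Hc\Pc^{\ot(q+1)}=N\ot\wg\Fg\ot\Pc^{\ot q},
\end{equation}
the class of $v\ot h\omega\ot\tilde c$ corresponding to
$vh\ps{1}\ot\omega\ot S(h\ps{2})\tilde c$.

Let $\Phi(N)$ be the direct sum over $q$ of the normalized cochains in
\eqref{coords}. Elements of total weight $n$ are placed in degree $q-n$, and the
differential is $b+(-1)^q\p$. Together with $B$ it satisfies \eqref{para}. The
elements of weight at most $n$ form a subcomplex $\Phi_{\le n}$ stable under $B$, and
$\Phi_{\le0}(N)$ is the Hopf cyclic complex of $\Hc$. The quotient
$\Phi_n=\Phi_{\le n}/\Phi_{\le n-1}$ is the part of weight $n$, with $b$ and $B$ only.

\begin{lemma}\label{lem-good}
If $V$ is stable and $n>0$, then $HP(\Phi_n(V))=0$.
\end{lemma}

\begin{proof}
We work in the cocyclic module of cochains of weight $n$. Put $t=(-1)^q\tau$ and
$A=1+t+\dots+t^q$, and let $b'$ be $b$ without its last coface, so that $bA=Ab'$. Let
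$\ell_i$ multiply by the weight of the $i$th tensor factor. Then
\[
\p_0\ell_0=(\ell_0+\ell_1)\p_0,\qquad \p_i\ell_0=\ell_0\p_i\ \ (1\le i\le q),
\qquad \ell_0\tau=\tau\ell_1 .
\]
Hence $b'\ell_0-\ell_0b=(1-t)\ell_1\p_0$. Since $A(1-t)=0$, the operator $A\ell_0$ is a
chain map from the Hochschild complex to the Connes complex $\ker(1-t)$. On
$\ker(1-t)$ it equals $\sum_i\ell_i=n$. So cyclic cohomology injects into Hochschild
cohomology. By the Connes exact sequence the periodicity operator is zero, and so is
$HP$.
\end{proof}

\begin{lemma}\label{lem-bound}
For every AYD module $N$ and every $n$, the cohomology of $(\Phi_n(N),b)$ vanishes in
degrees below $-m$.
\end{lemma}

\begin{proof}
Filter \eqref{coords} by the degree $a\le m$ of the factor $\wg\Fg$. On the graded
pieces the first and last cofaces send $v\ot\omega\ot\tilde c$ to
\[
v\ot\omega\ns{0}\ot\omega\ns{1}\ot\tilde c\qquad\text{and}\qquad
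v\ns{0}\ot\omega\ot\tilde c\ot v\ns{-1}.
\]
So the pieces are cobar complexes computing $\Cotor_\Pc(\wg^a\Fg,N)$, where the two
coactions take values in $\Fc\subset\Pc$ and $\Hc\subset\Pc$. Write $c=n-a$ for the
weight carried by $\Pc^{\ot q}$. It suffices to show that the part of weight $c$
vanishes for $q<c$.

Consider the coalgebra map $\ve\ot1:\Pc\to E$. The map
$f\ot e\mapsto e\ns{0}\ot fe\ns{1}$ identifies $\Pc$ with the cofree left $E$-comodule
$E\ot\Fc$, and its coinvariants are $\Fc$. Thus the cotensor product
$\wg^a\Fg\,\square_\Pc-$ is the composite of $\Cb\,\square_E-$ and
$\wg^a\Fg\,\square_\Fc-$. Cofree $\Pc$-comodules are $E$-cofree and have $\Fc$-cofree
coinvariants. We obtain a spectral sequence, compatible with weights,
\[
\Cotor^i_\Fc\big(\wg^a\Fg,\Cotor^j_E(\Cb,N)\big)\Longrightarrow
\Cotor^{i+j}_\Pc(\wg^a\Fg,N).
\]
Now $E=U\ot\wg\Fg$ as a coalgebra, and $N$ is a comodule over $U$. Therefore
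$\Cotor_E(\Cb,N)=\Cotor_U(\Cb,N)\ot S\Fg$, where $S^c\Fg$ has weight $c$ and degree
$c$. The part of weight $c$ vanishes for $j<c$, as required.
\end{proof}

\begin{proposition}\label{prop-per}
For every SAYD module $V$, the inclusion $\Hc\subset\Pc$ induces an isomorphism
$HP(\Hc,V)\cong HP(\Phi(V))$.
\end{proposition}

\begin{proof}
Let $R=\Phi/\Phi_{\le0}$ and $R_n=\Phi_{\le n}/\Phi_{\le0}$. By the two lemmas and
induction, $HP(R_n)=0$, and $R_n$ has no Hochschild cohomology below degree $-m$. The
same bound holds for $R=\bigcup R_n$.

The canonical truncations $\tau_{\le-m-1}$ of these complexes are therefore acyclic.
They are stable under $B$, which lowers the degree. Dividing by them does not change
$HP$ and commutes with the direct limit. The quotients are uniformly bounded below,
so their periodic complexes are direct sums and also commute with the direct limit.
Hence $HP(R)=\varinjlim HP(R_n)=0$.
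\end{proof}

\subsection{The Hochschild complex of the Koszul coalgebra}\label{SS-hoch}

\begin{proposition}\label{prop-hoch}
The complex $\Phi(N)$, with differential $b+(-1)^q\p$, is homotopy equivalent to
$C(N)[m]$, naturally in the AYD module $N$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Apply $\pi$ to all tensor factors except the zeroth. This gives a
chain map, split in each degree by $\Fc\subset\Pc$, from the unnormalized complex onto
\[
\Gc(N)=\bigoplus_qN\ot_\Hc(\Pc\ot\Fc^{\ot q})=\bigoplus_qN\ot\wg\Fg\ot\Fc^{\ot q}.
\]
We show that its kernel $\bigoplus_qN\ot\wg\Fg\ot\ker\pi^{\ot q}$ is naturally
contractible.

Filter $\Hc$ and $\Pc$ by order, with $\Fc$ in order zero. The product, coproduct and
antipode of $\Hc$ are filtered. Put $N_{\le i}=\rho^{-1}(\Hc_{\le i}\ot N)$, an
exhaustive filtration of $N$. Coassociativity gives
$\rho(N_{\le i})\subset\sum_j\Hc_{\le j}\ot N_{\le i-j}$, and \eqref{ayd} gives
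$N_{\le i}\Hc_{\le j}\subset N_{\le i+j}$. Therefore the identification \eqref{coords},
the cofaces and $\p$ all respect the total order on $N\ot\wg\Fg\ot\Pc^{\ot q}$.

By Lemma \ref{lem-E}, $\ker\pi^{\ot q}$ has a contraction respecting the order. Use it,
with the appropriate sign, as $\eta$ in Lemma \ref{lem-contr}. It raises the weight
carried by $\Pc^{\ot q}$. The remaining terms of the differential are $b$ and the
differential of the zeroth factor, and they do not lower this weight. So $\nu$ raises
it. Since the weight is bounded by the total order, $\nu$ is locally nilpotent.

\emph{Step 2.} In the $q$-direction, $\Gc(N)$ is the cobar complex of $\Fc$ with
coefficients in the right comodule $\wg\Fg$ and the left comodule $N$, whose coaction
is $(\pi\ot1)\rho$. Its part with $q=0$ is $N\ot_UE$, the Lie algebra homology complex
of $N$. Let $\Zc(N)$ be the kernel of $b$ on this part. Then
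$\Zc(N)=(N\ot\wg\Fg)^K$, where $N$ has the coaction $\nabla_0$.

Recall that $N=M(N)\ot\wg^m\Fg^*$. The contraction
$\wg^m\Fg^*\ot\wg^a\Fg\to\wg^{m-a}\Fg^*$ is $K$-equivariant. With the usual signs it is
the Poincar\'e isomorphism of $N\ot_UE$ with $C^\bullet(\Fg,M(N))[m]$. Hence
$\Zc(N)\cong C_K(N)[m]$.

\emph{Step 3.} By Proposition \ref{prop-tensor}, $N\ot J$ is a complex of AYD modules.
Consider the natural maps
\[
\Gc(N)\to\Gc(N\ot J)\leftarrow\Zc(N\ot J)\cong C_K(N\ot J)[m]\to C(N\ot J)[m]
\leftarrow C(N)[m].
\]
The last two are natural homotopy equivalences by Lemma \ref{lem-HS}. For the first,
apply Lemma \ref{lem-contr} to the cone, with $\eta$ a linear contraction of the
augmented complex $J$; then $\nu$ lowers $j$. For the second, the comodules $N\ot J^j$
are naturally cofree, so their augmented cobar complexes have natural contractions.
With these as $\eta$, the operator $\nu$ lowers $q$.
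\end{proof}

\section{The van Est isomorphism}\label{S5}

We transfer $B$ to the relative cochains and show that the resulting cohomology does
not depend on how this is done. That freedom is then used to replace the transferred
operators by explicit ones.

\subsection{Arbitrary coefficients}

\begin{definition}
A full subcategory $\Ec$ of AYD modules is \emph{admissible} if it is closed under
finite direct sums, submodules, quotients and tensor products with induced modules. A
\emph{van Est differential} on $\Ec$ is a series $D=d+\sum_{k\ge1}u^kD_k$ such that
$D_k$ is an operator of degree $1-2k$ on $C(N)$, natural in $N\in\Ec$, and
$D^2=u(1-T)$.
\end{definition}

Separating degrees shows that the last equation is equivalent to
$(d+\sum_k D_k)^2=1-T$. Every natural operator commutes with $T$, because $T$ is a
morphism of AYD modules.

\begin{proposition}\label{prop-exist}
There is a van Est differential $D$ on the category of all AYD modules such that
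$HP^\bullet(\Hc,V)\cong HP^{\bullet+m}(C(V),D)$, naturally in the SAYD module $V$.
\end{proposition}

\begin{proof}
All maps in this proof are natural transformations. Let $\Phi\to C[m]$ be the homotopy
equivalence of Proposition \ref{prop-hoch}. Add to $\Phi$ the path complex $\Gamma$ of
$C[m]$, which has a contraction $\eta_\Gamma$ of square zero. We obtain a degreewise
split surjection $p:\Phi'=\Phi\oplus\Gamma\to C[m]$ with contractible kernel, so
$\Phi'\cong C[m]\oplus\ker p$. Writing $d'$ for the differential of $\Phi'$, we thus have
a chain map $i$ and a homotopy $\eta$ with
\[
pi=1,\qquad 1-ip=d'\eta+\eta d',\qquad \eta^2=0,\qquad p\eta=0,\qquad \eta i=0 .
\]
Put $B'=B\oplus(1-T)\eta_\Gamma$ and $\beta=uB'$. Then $\beta^2=0$ and
$d'\beta+\beta d'=u(1-T)$. Let $G=(1+\beta\eta)^{-1}\beta=\beta(1+\eta\beta)^{-1}$.
Multiplying out gives
\[
(1+\beta\eta)\,(d'G+Gd'+GipG)\,(1+\eta\beta)=d'\beta+\beta d'+\beta^2=u(1-T).
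\]
Also $(1+\beta\eta)^{-1}(1+\eta\beta)^{-1}=1-G\eta-\eta G$. Let $D$ be the sum of the
differential of $C[m]$ and $pGi$. It follows that
\[
D^2=u(1-T)\,p(1-G\eta-\eta G)i=u(1-T).
\]
Up to the overall sign of the shift, $D$ is therefore a van Est differential, with
\begin{equation}\label{Dk}
D_k=(-1)^{k-1}\,p\,B'(\eta B')^{k-1}i .
\end{equation}
For a stable module the ordinary perturbation lemma applies. It says that
$(1+\eta\beta)^{-1}i$ is a morphism of $u$-complexes $(C(V)[m],D)\to\Phi'(V)$, and this
morphism equals $i$ modulo $u$. Since $\Gamma(V)$ is acyclic,
Proposition \ref{prop-per} completes the proof.
\end{proof}

\begin{proposition}\label{prop-unique}
Let $\Ec$ be admissible. For a stable module $V\in\Ec$, the space $HP(C(V),D)$ does not
depend on the van Est differential $D$ on $\Ec$, up to an isomorphism natural in $V$.
\end{proposition}

\begin{proof}
Call a bounded below complex $(Q,\p)$ in $\Ec$ \emph{curved} if it is given a map $s$ of
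degree $-1$ with $s^2=0$ and $\p s+s\p=T-1$. The module $V$ is curved, with $s=0$. For a
curved complex, the total space of $C(Q)$ is a $u$-complex, with differential
$D+(-1)^p(\p+us)$ on $C^p(Q)$. The functors $C^p$ are exact and everything is bounded
below. So a quasi-isomorphism of curved complexes induces an isomorphism on
$HP(C(Q))$.

Call $N\in\Ec$ \emph{pure} if $H^iC(N)=0$ for $i\ne m$. Suppose that all terms of $Q$ are
pure. Since the $D_k$ with $k\ge1$ lower the degree, termwise truncation gives
morphisms of $u$-complexes
\[
C(Q)\longleftarrow(\tau_{\le m}C)(Q)\longrightarrow(H^mC)(Q)[-m].
\]
Both are quasi-isomorphisms modulo $u$. The differential on the right is
$\pm(\p+us)$, which does not involve $D$. It remains to join $V$ functorially to a curved
complex with pure terms.

For a complex $Y$ in $\Ec$ define curved complexes $Y^+=Y\oplus Y[-1]$ and
$Y^-=Y\oplus Y[1]$ by
\begin{align*}
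Y^+&:\quad \p(y,y')=(\p y,\ (T-1)y-\p y'), & s(y,y')&=(y',0),\\
Y^-&:\quad \p(y,y')=(\p y+(T-1)y',\ -\p y'), & s(y,y')&=(0,y).
\end{align*}
Let $Q$ be curved. A chain map $\phi:Q\to Y$ gives the map of curved complexes
$Q\to Y^+$, $x\mapsto(\phi x,\phi sx)$. A chain map $\phi:Y\to Q$ gives $Y^-\to Q$,
$(y,y')\mapsto\phi y+s\phi y'$. The unit of $\Fc$ and the counit of $U$ thus give an
injection $Q\to(Q\ot\Fc)^+$ and a surjection $(Q\ot U)^-\to Q$. The surjection splits
termwise as a map of $K$-modules, because $1\in U$ is invariant.

Apply the injection to $V$, then to the cokernel, and so on, and take the total complex.
This gives a quasi-isomorphism $V\to I$ of curved complexes. The complex $I$ lies in
nonnegative degrees, and its terms are finite sums of modules $N\ot\Fc$. In particular
they are $K$-injective.

Now put $Z_0=I$, $G_k=(Z_k\ot U)^-$ and $Z_{k+1}=\ker(G_k\to Z_k)$. By the splitting, all
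terms of all $G_k$ and $Z_k$ are $K$-injective. By Lemma \ref{lem-HS}, their cohomology
$H^iC$ vanishes for $i>m$, and the terms of the $G_k$ are pure. The long exact sequences
give, termwise and for $i<m$,
\[
H^iC(Z_m)\cong H^{i-1}C(Z_{m-1})\cong\dots\cong H^{i-m}C(Z_0)=0 .
\]
So the terms of $Z_m$ are pure as well. The total complex $Q$ of
$Z_m\to G_{m-1}\to\dots\to G_0$ is a bounded below curved complex with pure terms, and
$Q\to I$ is a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts 1 and 3]
Part 1 combines Propositions \ref{prop-exist} and \ref{prop-unique}. The modules
${}^\sigma M_\delta$ are exactly the AYD modules on which $\Fc$ acts by $\ve$ and whose
coaction takes values in $\Fc$. They form an admissible category on which $T=1$. Hence
$D=d$ is a van Est differential on it, and the same two propositions give part 3.
\end{proof}

Filtering by powers of $u$ gives a filtration that is exhaustive and bounded below in
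each degree. We therefore have the following consequence.

\begin{corollary}
For every SAYD module $V$ there is a convergent spectral sequence from
$H^\bullet(\Fb,L;M(V))[u^{\pm1}]$ to $HP^{\bullet-m}(\Hc,V)$.
\end{corollary}

\subsection{Tame coefficients and the logarithm}

In this subsection the Levi pair is of type (I).

\begin{definition}
An AYD module is \emph{tame} if $T$, and the character $\chi_Z\in\Fc$ of each finite
dimensional $K$-module $Z$, act on it locally finitely.
\end{definition}

\begin{lemma}
If $N$ is tame, then $\gamma_W$ is locally finite for every induced module $W$. Tame
modules form an admissible category.
\end{lemma}

\begin{proof}
Filter $N$ by the order of its $U$-coaction. The action of $\Fc$ preserves this
filtration and $\mu_W-1$ lowers it. It therefore suffices to show that $\kappa_W$ is
locally finite.

Let $Z\subset W$ be a finite dimensional $K$-submodule. On $N\ot Z$ the operator
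$\kappa_W$ is a matrix with entries in $\Fc$. By the Cayley-Hamilton theorem it satisfies
a monic polynomial whose coefficients are, up to sign, the characters of the modules
$\wg^iZ^*$. These commute and act locally finitely, so $\kappa_W$ is locally finite.

The two factors in \eqref{Tgamma} commute, since $T_N\ot1$ is a morphism of AYD modules.
Also $\Fc$ acts on $N\ot W$ through $N$. So $N\ot W$ is tame. The other closure
properties are clear.
\end{proof}

For a locally finite automorphism $\gamma$, let $\log_0\gamma$ be the logarithm of the
unipotent factor in its Jordan decomposition. This operation is additive on commuting
automorphisms and is compatible with intertwining maps. For tame $N$ put
$\Theta_N=\log_0T_N$ and $\Lambda_W=\log_0\gamma_W$. By Proposition \ref{prop-tensor},
$\Lambda_W$ is an endomorphism of the AYD module $N\ot W$, natural in $N$ and $W$, and
\begin{equation}\label{additive}
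\Theta_{N\ot W}=\Theta_N\ot1+\Lambda_W,\qquad
\Lambda_{W\ot W'}=\Lambda_W+\Lambda_{W'},\qquad [\Lambda_W,\Lambda_{W'}]=0 .
\end{equation}
Choose a basis $\theta^i$ of $\Fa^\vee$ that is the union of bases of $\Fg^*$ and
$\Fk^\vee$, and let $Y_i\in\Fa$ be the dual family. A vector of an induced module is
killed by all but finitely many $Y_i$, so the sums below are finite on each element.

\begin{proposition}\label{prop-log}
For a tame module $N$ there is a unique linear map $\lambda:\Fa^\vee\to\End(N)$ such
that, with $\lambda^i=\lambda(\theta^i)$,
\[
\Lambda_W=-\sum_i\lambda^i\ot Y_i\qquad\text{for all induced modules }W .
\]
The $\lambda^i$ commute, and $\lambda:\Fa^\vee\ot M(N)\to M(N)$ is
$(\Fa,K)$-equivariant. It is natural in $N$, and $\lambda_{N\ot W}=\lambda_N\ot1$.
\end{proposition}

We call $\lambda$ the \emph{logarithm} of $N$.

\begin{proof}
Uniqueness follows from \eqref{faithful}. The coproduct of $U$ and the product of $\Fc$
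are morphisms of induced modules. By \eqref{additive}, $\Lambda_U(v\ot1)$ is therefore
primitive in its second leg, and so lies in $N\ot\Fg$. Likewise
$f\mapsto(1\ot\ve)\Lambda_\Fc(v\ot f)$ is an $\ve$-derivation. Hence we can define
$\lambda$ so that $\Lambda'_W=\Lambda_W+\sum\lambda^i\ot Y_i$ satisfies
\[
\Lambda'_U(v\ot1)=0,\qquad (1\ot\ve)\Lambda'_\Fc=0 .
\]
The family $\Lambda'$ is again natural in $W$ and additive on tensor products.

For $w\in W$, the element $e=w\ns{0}\ot S(w\ns{1})$ of $W\ot\Fc$ is $K$-invariant. So
$x\mapsto xe$ is a morphism of induced modules $U\to W\ot\Fc$, and naturality gives
$(\Lambda'_W+\Lambda'_\Fc)(v\ot e)=0$. Applying $\ve$ to the last leg yields
$\Lambda'_W(v\ot w)=0$. This proves existence.

The remaining assertions follow from uniqueness. Commutativity comes from the last
equation of \eqref{additive}, and $\lambda_{N\ot W}=\lambda_N\ot1$ from the first two.
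Equivariance holds because $\Lambda_W$ commutes with the diagonal action of $(\Fa,K)$ on
$M(N)\ot W$. Naturality is inherited from $\Lambda_W$.
\end{proof}

Define $\iota_\lambda=\sum_i\lambda^i\ot\iota(Y_i)$ on $M(N)\ot\wg\Fa^\vee$, where
$\iota$ denotes contraction. It has square zero, commutes with $K$ and anticommutes with
all contractions. In particular it acts on $C(N)$.

\begin{proposition}\label{prop-cartan}
For every tame module $N$, one has $d\iota_\lambda+\iota_\lambda d=-\Theta_N$.
\end{proposition}

\begin{proof}
Write $d=\sum_jY_j\ot(\theta^j\wg\,\cdot\,)+1\ot d_0$, where $d_0$ is the differential with
trivial coefficients. Put $\Omega_N=\sum_i\lambda^iY_i$, an endomorphism of the induced
module $M(N)$. With $\mathcal L$ the coadjoint action, Cartan's formula gives
\[
d\iota_\lambda+\iota_\lambda d=\Omega_N\ot1
+\sum_{i,j}[Y_j,\lambda^i]\ot\theta^j\wg\iota(Y_i)
+\sum_i\lambda^i\ot\mathcal L_{Y_i}.
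\]
The last two sums are derivations in the exterior factor. By equivariance of $\lambda$,
their values on $\theta\in\Fa^\vee$ are $-\sum\theta([Y_j,Y_k])\lambda^k\ot\theta^j$ and
$-\sum\theta([Y_k,Y_j])\lambda^k\ot\theta^j$. So they cancel, and it remains to prove
that $c_N=\Omega_N+\Theta_N$ vanishes.

We have just seen that $\Omega_N$ acts by zero on $H^\bullet C(N)$. By
Proposition \ref{prop-exist}, $T$ acts there as the identity. On each cocycle $\Theta_N$
agrees with a polynomial in $T$ vanishing at $1$, so it too acts by zero. Thus $c_N$ acts
by zero on $H^\bullet C(N)$ for every tame $N$.

On the other hand $\Omega_{N\ot W}=\Omega_N\ot1-\Lambda_W$, so \eqref{additive} gives
$c_{N\ot W}=c_N\ot1$. Take $W=U\ot\Fc$. By Lemma \ref{lem-HS}, $H^mC(N\ot W)\cong M(N)$,
and $c_N\ot1$ acts on this space as $c_N$. Hence $c_N=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 2]
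A tame module splits naturally as $N^1\oplus N'$, where $T-1$ is locally nilpotent on
$N^1$ and invertible on $N'$. On $C(N')$ take the differential of
Proposition \ref{prop-exist}. On $C(N^1)$ take
\[
D=d+u\,\iota_\lambda\,\frac{T-1}{\log T},
\]
where the fraction is expanded as a power series in $T-1$. By
Proposition \ref{prop-cartan}, this defines a van Est differential on the category of
tame modules. On a stable module it equals $d+u\iota_\lambda$.
Propositions \ref{prop-exist} and \ref{prop-unique} give the result.
\end{proof}

The same proof applies to a pair of type (II) if $\Fb\to\Fa$ is injective and $\lambda$
factors through $\Fb^*$. Indeed, the tame modules with this property form an admissible
category, and $\iota_\lambda$ descends to the cochains of $\Fb$. The differential then
has the Chevalley-Eilenberg plus Koszul form of \cite{RS3,RS4}.

\subsection{The geometric cases}

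We first record the main theorem of \cite{RS1} with its two conditions on $\Fh$ removed.

\begin{corollary}\label{cor-RS}
Let $(\Fg_1,\Fg_2)$ be a matched pair of finite dimensional Lie algebras, $\Fc$ a
$(\Fg_1,\Fg_2)$-related Hopf algebra, and $\Fg_2=\Fh\ltimes\Fl$ an $\Fc$-Levi
decomposition in the sense of \cite{RS1}. Then for every induced module $M$,
\[
HP^\bullet(\Fc\acl U(\Fg_1),{}^\sigma M_\delta)\cong
\bigoplus_{i\equiv\bullet+\dim\Fg_1\ \mathrm{mod}\ 2}H^i(\Fg_1\bowtie\Fg_2,\Fh;M).
\]
\end{corollary}

\begin{proof}
The pair $(\Fg_1\bowtie\Fg_2,\Fh)$ is of type (II), so part 3 of Theorem \ref{main}
applies.
\end{proof}

By the computations of \cite{RS1} for commutative Hopf algebras, this covers the
representative functions on a Lie algebra or a Lie group, and the polynomial functions on
an affine algebraic group, with any Levi factor.

\begin{corollary}
Let $\Hc_n$ be the Connes-Moscovici Hopf algebra and $W_n$ the Lie algebra of formal
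vector fields in $n$ variables. For every SAYD module $V$ over $\Hc_n^{\rm cop}$,
\[
HP^\bullet(\Hc_n^{\rm cop},V)\cong H^\bullet\big(C(W_n;M(V)),\,d+\iota_\lambda\big).
\]
\end{corollary}

\begin{proof}
By \cite{MR09,MR11}, $\Hc_n^{\rm cop}=\Fc\acl U(\Fg)$, where $\Fg$ is the affine Lie
algebra, $K$ is the group of formal diffeomorphisms tangent to the identity, and
$\Fa=W_n$. Since $K$ is pro-unipotent, $L$ is trivial and all characters are constant.
So $V$ is tame. Finally $m=n^2+n$ is even.
\end{proof}

\begin{example}\label{ex-iwasawa}
Let $n\ge3$ and write $\mathfrak{sl}_n=\Fg_1\oplus\mathfrak{so}_n$, where $\Fg_1$ consists
of the upper triangular matrices of trace zero. Here $\Fh=\Fg_2=\mathfrak{so}_n$, and
$\Fg_1\cong\mathfrak{sl}_n/\mathfrak{so}_n$ is an irreducible $\Fh$-module. So $\Fh$ does
not preserve $[\Fg_1,\Fg_1]$ and does not act by derivations. Corollary \ref{cor-RS}
nevertheless applies. For every $(\mathfrak{sl}_n,\mathrm{Spin}_n)$-module $M$, it
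identifies $HP(R(\mathfrak{so}_n)\acl U(\Fg_1),{}^\sigma M_\delta)$ with
$H(\mathfrak{sl}_n,\mathfrak{so}_n;M)$, up to the shift by $\dim\Fg_1$.
\end{example}

\begin{example}\label{ex-parity}
Let $\Fg=\Cb X$ act trivially on $\Fc=\Cb[z^{\pm1}]$, and let $\nabla X=X\ot z$. Then
$\Hc$ is the coordinate ring of the affine group of the line, $\sigma=z$, and
$\Fh=\Fk$ satisfies (a) and (b). The cohomology $H^\bullet(\Fa,\Fh;\Cb)$ is $\Cb$, in
degree $0$. The Hochschild cohomology of $\Hc$ with coefficients in
${}^\sigma\Cb_\delta$ is spanned by the $1$-cocycle $X$. Hence $HP^0=0$ and $HP^1=\Cb$,
and the shift by $m$ is needed.
\end{example}

\begin{example}
Let $\Fg=0$ and $\Fc=\Cb[x]$, with $x$ primitive. Let $V=\Cb$ have the trivial coaction,
with $x$ acting by $1$. This SAYD module is not supported at the identity. Here $M(V)$ is
trivial and $H^\bullet(\Fa;M(V))$ has dimension two. But $\lambda(x)=1$, so
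$\iota_\lambda:C^1\to C^0$ is bijective and $HP(\Fc,V)=0$. Thus the corrections to $d$ in
Theorem \ref{main} cannot be dropped, even for one dimensional coefficients.
\end{example}

\end{document}
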